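# Distribution of winners in N-uel games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Toral and Amengual obtained the distribution of winners for three versions of the truel: random firing, sequential firing and convincing opinion. We extend all three to $N$ players who aim at their strongest opponent, and show that this is the play of a Nash equilibrium for every $N$. For random firing we find the exact winning probabilities. With uniformly distributed marksmanships, the winner's marksmanship is of order $1/N$, with the same limit law for random and sequential firing. In the opinion game it concentrates instead at $(\ln N)(\log_2\log_2N)/N$, with Gumbel fluctuations.

## 1. Introduction

In an $N$-uel, $N$ players fire at one another, one shot at a time, until a single survivor is left. Each player chooses his targets and hits with a fixed probability, his marksmanship. Since good shots attract fire, skill can be a handicap. The case $N=3$, the truel, is reviewed in [1], and the equilibria of its sequential form were found by Kilgour [2].

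Toral and Amengual [3] asked how the winner's marksmanship is distributed when three contestants are drawn from a uniform population. They found a maximum at the best marksmanship for random firing and for a game of persuasion, and an interior maximum for sequential firing. They later simulated random firing with up to 50 players, each aiming at his strongest opponent, and saw the distribution move towards zero [4]. Other work on $N$-uels concerns equilibrium points [5,6]. In particular, Mastrakoulis and Kehagias [6] prove that the sequential game without passing has a stationary equilibrium, and give algorithms to compute one. We know of no earlier formula or limit law for the distribution of winners beyond $N=3$.

Here we determine the limit law in all three versions. Section 2 solves random firing for every $N$ and explains the drift observed in [4]. Section 3 shows that sequential firing has the same limit. Section 4 contains our main result, the limit law of the opinion game. Section 5 draws conclusions, and the proofs are collected in the appendix.

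## 2. Random firing

Number the players by increasing marksmanship, $0<x_1<\dots<x_N<1$, and put $S_j=x_1+\dots+x_j$. We call the strongest survivor the *leader*. A player's payoff is his probability of winning. Choices of target are observed, and shooting into the air is allowed. In this section each shooter is chosen uniformly among the survivors.

Under the *strongest opponent strategy*, everybody aims at the leader, who aims at the next strongest survivor. We assume this play throughout, for the following reason.

**Proposition 1.** *In each of the three games of this paper, for every $N$ and all marksmanships, the strongest opponent strategy maximizes the winning probability that a player can guarantee against arbitrary behaviour of the others. The play in which everybody follows it is the play of a Nash equilibrium.*

The equilibrium uses a standard device [7]: the others turn against the first player who deviates. Beyond three players such threats cannot in general be dropped. If $a>b>c$ are the top three marksmanships and $S$ is the sum of the rest, the profile without threats can be an equilibrium of random firing only if

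$$ab\ge (b+S)(c+S).\tag{1}$$

Both statements are proved in appendix 6.4.

Let $K_N$ be the index of the winner and $\pi_k=P(K_N=k)$, for given marksmanships. Define

$$w(k,m)=\prod_{j=m}^{k-1}\frac{x_k}{x_k+S_j},\qquad w(k,k)=1 .$$

**Theorem 2.** *For random firing,*

$$\pi_k=w(k,1)\sum_{r\ge0}(-1)^r\sum_{k=k_0<k_1<\dots<k_r\le N}\ \prod_{i=1}^r w(k_i,k_{i-1}).\tag{2}$$

*Moreover, if $\xi_1,\xi_2,\dots$ are independent and uniform in $(0,1)$, the winner can be represented as*

$$K_N=\max\Big\{k\le N:\ \xi_j\le \frac{x_k}{x_k+S_j}\ \text{ for all } j<k\Big\}.\tag{3}$$

For $N=3$, Eq. (2) gives $\pi_3=a^2/[(a+c)(a+b+c)]$ and $\pi_2=b/(a+b+c)$, as in [3]. Equation (3) shows that adding a player stronger than all the others never improves anyone's chances.

Now draw the marksmanships independently and uniformly from $(0,1)$. The winner's marksmanship $X_N$ has density

$$f_N(x)=N!\int_{0<x_1<\dots<x_N<1}\sum_k\pi_k\,\delta(x-x_k)\,dx_1\cdots dx_N .$$

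We use the usual representation of uniform order statistics,

$$x_j=\Gamma_j/\Gamma_{N+1},\tag{4}$$

where $\Gamma_1<\Gamma_2<\cdots$ are the points of a Poisson process of unit rate. The conditions in (3) involve only ratios, so they make sense for the whole sequence $(\Gamma_j)$. Let $K$ be the largest index that satisfies them.

**Theorem 3.** *The index $K$ is almost surely finite, and $P(K_N\ne K)\le4(\ln2)^N$. The variable $\Gamma_K$ has a density $g$ and a finite mean $\mu$, and*

$$\int_0^\infty\Big|\frac1N f_N\Big(\frac zN\Big)-g(z)\Big|\,dz\to0,\qquad EX_N=\frac{\mu}{N+1}+O\big((\ln 2)^N\big).\tag{5}$$

*For every $n$, the density $g$ lies within $L^1$ distance $8(\ln2)^n$ of*

$$g_n(z)=\frac1{n!}\int_z^\infty f_n(z/s)\,s^{n-1}e^{-s}\,ds .\tag{6}$$

*For $z\ge1$ it satisfies $g(z)\le\exp(-z+3z^{2/3})$.*

The histograms of [4] therefore approach a single curve when marksmanship is measured in units of $1/N$. However large the field, the winner is one of the few worst players.

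## 3. Sequential firing

Suppose now that the survivors shoot in a fixed cyclic order. The order may depend on the marksmanships, and increasing marksmanship is the choice made in [3]. We keep the play of Proposition 1. For $N=3$, this differs from the play used in [3] in the region where their weakest player shoots into the air.

**Theorem 4.** *For any choice of firing orders, the density of winners $f_N^{\rm seq}$ satisfies*

$$\int_0^1|f_N^{\rm seq}(x)-f_N(x)|\,dx\to0 .$$

*Thus $NX_N$ again has limiting density $g$. The winner's index converges in distribution to $K$.*

The order of firing, which matters greatly in a truel, has no effect in the limit. The last contestants miss so often that it is immaterial whose turn it is.

## 4. Convincing opinion

In this version $N$ people start with $N$ different opinions, and opinion $j$ has marksmanship $x_j$. At each step a uniformly chosen person addresses another. He converts that person with probability equal to the marksmanship of his own current opinion. The game ends at consensus.

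The players are now the opinions, each directing its holders. The strongest opponent strategy is to address a holder of the strongest surviving opinion other than one's own. For $N=3$ this is the chain solved in [3].

**Theorem 5.** *Let the marksmanships be independent and uniform in $(0,1)$, and let $X_N$ be that of the consensus opinion. For every real $y$,*

$$\lim_{N\to\infty}P\left(\frac{NX_N}{\ln N}-\log_2\log_2N\le y\right)=\exp\left(-2^{-y}\right).\tag{7}$$

*The same limit holds with the winner's index $K_N$ in place of $NX_N$.*

So the winning opinion is weak, but the very weakest opinions lose as well. The winner's rank from the bottom is $(1+o(1))\ln N\,\log_2\log_2N$ in probability.

The following heuristic explains the formula. Until it is attacked, each opinion grows as a pure birth (Yule) process. When the leader has marksmanship $\theta\ln N/N$, its share of the population is roughly Beta$(1,\theta)$, and exceeds one half with probability $2^{-\theta}$. A leader with a clear majority wins, and one with a clear minority loses. There are about $\ln N$ opinions per unit of $\theta$, so the expected number of majorities above $\theta$ is $2^{-\theta}\log_2N$. A Poisson approximation then suggests (7).

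The proof is in appendix 6.3. It uses the Athreya–Karlin embedding of urns in branching processes [8]. The instability at one half is that of the Mabinogion urn [9], and Beta shares of Yule families appear in Tavaré [10].

## 5. Conclusions

We have extended the distribution of winners from three players to large fields in all three games of [3]. Elimination selects a player whose rank from the bottom stays of order one, whatever the firing order. Persuasion selects a sharply concentrated rank that grows slightly faster than $\ln N$.

These laws describe the equilibrium of Proposition 1, which we do not claim to be unique or subgame perfect. The distribution of winners under subgame perfect play remains open for large $N$.

## 6. Appendix: Calculation of the probabilities

### 6.1 Random firing

*Proof of Theorem 2.* The survivors always consist of the leader and an initial segment $1,\dots,j$. If the leader has marksmanship $x$, he scores the next hit with probability $x/(x+S_j)$. Otherwise he is eliminated and $j$ becomes leader.

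Let $q_k$ be the probability that $k$ ever becomes leader. He is the leader when $m\le k$ players remain with probability $q_kw(k,m)$. Hence

$$\pi_k=q_kw(k,1),\qquad q_m=1-\sum_{k>m}q_kw(k,m).$$

Iterating the second relation gives (2).

For (3), let the leader facing $1,\dots,j$ score exactly when $\xi_j\le x/(x+S_j)$. Use the same variables in the games with and without player $N$. He wins exactly when all his inequalities hold. Otherwise let $j$ be the largest index at which one fails.

If $j=N-1$, the larger game reduces at once to the smaller. If $j<N-1$, the leader facing $1,\dots,j$ in the smaller game is weaker than $N$, so he too is eliminated, and the games coincide from then on. In both cases $K_N=K_{N-1}$, and (3) follows by induction. ∎

*Proof of Theorem 3.* Let $A_k$ be the event that $k$ satisfies the conditions in (3). The ratios $\Gamma_j/\Gamma_k$, $j<k$, are the order statistics of $k-1$ uniform variables, and are independent of $\Gamma_k$. Since $S_j\ge x_j$,

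$$P(A_k)\le E\prod_{j<k}\frac1{1+\Gamma_j/\Gamma_k}=(\ln2)^{k-1},\qquad E[\Gamma_k1_{A_k}]\le k(\ln 2)^{k-1}.$$

Summing over $k$ shows that $K$ and $\mu$ are finite, and that

$$P(K_N\neq K)=P(K>N)\le4(\ln2)^N,\qquad 0\le\mu-E\Gamma_{K_N}=O\big(N(\ln2)^N\big).$$

We have $\Gamma_{K_n}=X_n\Gamma_{n+1}$, with independent factors. This gives $E\Gamma_{K_n}=(n+1)EX_n$, and hence the formula for the mean. It also shows that $\Gamma_{K_n}$ has density (6). Thus $\Gamma_K$ has a density $g$, and $\|g-g_n\|_1\le2P(K>n)$.

Fix $n<N$. On $\{K\le n\}$ we have

$$NX_N=X_n\cdot\frac{N\Gamma_{n+1}}{\Gamma_{N+1}} .$$

The factors on the right are independent. The second is a rescaled Beta variable whose density converges pointwise, hence in $L^1$, to that of $\Gamma_{n+1}$. The upper limit of the integral in (5) is therefore at most $4P(K>n)$. Let $n\to\infty$.

Finally, by the Mecke formula [11], $g(z)$ is the probability that a point inserted at $z$ is the winner. Let $J$ count the Poisson points in $(\varepsilon z,z)$. The partial sum up to the $i$th of them is at least $i\varepsilon z$. Given the points, the inserted one thus satisfies its conditions in (3) with probability at most $\varepsilon^{-J}/J!$. Therefore

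$$g(z)\le e^{-(1-\varepsilon)z}\sum_{i\ge0}\frac{(z/\varepsilon)^i}{(i!)^2}\le\exp\big(-z+\varepsilon z+2\sqrt{z/\varepsilon}\big).$$

Take $\varepsilon=z^{-1/3}$. ∎

### 6.2 Sequential firing

*Proof of Theorem 4.* Suppose that leader $k$ has just fired and faces $1,\dots,j$. Put $Q=\prod_{i\le j}(1-x_i)$, so that $Q^{-1}\ge1+S_j$. He scores the next hit with probability

$$\frac{Qx_k}{1-Q(1-x_k)}=\frac{x_k}{x_k+Q^{-1}-1}\le\frac{x_k}{x_k+S_j}.\tag{8}$$

From an arbitrary point of the cycle, the probability is at most $x_k$ plus this bound.

Use (4), and fix a realization with $\Gamma_k/k\to1$. Constants $C$ may depend on this realization but not on $N$. To be leader when $m<k$ players remain, player $k$ must score $k-m$ consecutive hits after becoming leader.

For $k\ge m+3$, apply (8) to the second and third of these hits. Since $\Gamma_1+\dots+\Gamma_j\sim j^2/2$, the probability is at most $C/k^2$. For $k=m+1,m+2$, the first hit has probability at most $x_k+C/m$, and $x_k\to0$ as $N\to\infty$. So the last $m$ survivors are $1,\dots,m$, except with probability at most $C/m+o(1)$. The same bound holds for random firing.

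For fixed $m$, the marksmanships of these players tend to zero with fixed ratios. Among any subset $O$ of them, the next hit is made by $i$ with probability

$$\frac{x_i\prod_{j\in O\text{ firing before }i}(1-x_j)}{1-\prod_{j\in O}(1-x_j)}\longrightarrow\frac{\Gamma_i}{\sum_{j\in O}\Gamma_j},$$

uniformly over the order and the starting point. The limit is the transition probability of random firing. As only $m-1$ hits remain,

$$\limsup_{N\to\infty}\sum_k|\pi_k^{\rm seq}-\pi_k|\le C/m .$$

Let $m\to\infty$, and then average over $\Gamma$ by dominated convergence. ∎

### 6.3 Convincing opinion

We prove Theorem 5. Take $N$ large and put

$$L=\ln N,\quad h=\ln L,\quad H=h^3,\quad \eta=h^{-3/2},\quad\beta=h^{-9/10},\quad m=\lceil L^2\rceil .$$

We write w.h.p. for "with probability tending to one".

**Continuous time.** By (4), the successful conversions form the jump chain of a process in which opinion $j$, with $n_j$ holders, converts at rate $\Gamma_jn_j$. Consensus is reached almost surely.

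Call the second strongest surviving opinion the *runner-up*. The leader takes holders from the runner-up, and all other opinions take holders from the leader. The survivors are the leader and a segment $1,\dots,s$, and $s$ drops by one at each extinction.

Given $\Gamma$, let $Y_j$ be independent Yule processes with $Y_j(0)=1$ and birth rate $\Gamma_j$ per individual. We construct the game by marking $n_j$ individuals of $Y_j$. A birth from a marked individual is a conversion: the newborn is marked, and one individual of the target opinion loses its mark. Other newborns are unmarked.

Then $n_j\le Y_j$, with equality up to and including the time when $j$ becomes runner-up. If $k$ becomes leader at time $\tau_k$, then

$$N=n_k(\tau_k)+\sum_{j<k}Y_j(\tau_k).\tag{9}$$

Write $Y_j(t)=e^{\Gamma_jt}M_j(\Gamma_jt)$. The $M_j$ are i.i.d. martingales, independent of $\Gamma$. They converge to exponential variables $W_j$ of mean one, with $E(W_j-M_j(s))^2=e^{-s}$, and $0<\inf M_j\le1$. Doob's inequalities give

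$$P(\sup M_j>u)\le2e^{-u/2},\qquad E\sup_{s\ge L/2}(M_j(s)-W_j)^2\le9N^{-1/2}.$$

Combining these with Chernoff, Hoeffding and union bounds, we find a constant $c>0$ such that the following event $G$ holds w.h.p.

- **(G1)** We have $k/2\le\Gamma_k\le2k$ for $k\ge L$, and $\Gamma_k-\Gamma_{k-2m}\le3m$ for $2m<k\le N$.
- **(G2)** For $j\le N$, $\sup M_j\le3L$. The sum of $\inf M_j$ over any $m$ consecutive indices $j\le N$ is at least $cm$.
- **(G3)** For $j\le L^4$, with $\Gamma_0=0$, we have $\Gamma_j-\Gamma_{j-1}\le5h$, $\sup M_j\le10h$, $W_j\ge L^{-5}$, and $|M_j(s)/W_j-1|\le1/L$ for all $s\ge L/2$.

**Bounds for biased walks.** Let $\zeta$ jump by $\pm1$ at bounded, history-dependent rates $\lambda_\pm$, and observe it between two stopping times.

If $e^\alpha\lambda_+\le\lambda_--\gamma$ throughout, with $\alpha>0$ and $\gamma\ge0$, then $\exp(\alpha\zeta+(1-e^{-\alpha})\gamma t)$ is a supermartingale. Hence

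$$P(\zeta\text{ rises by }r)\le e^{-\alpha r},\tag{10}$$

and, if $0\le\zeta\le N$,

$$P(\text{the observation lasts longer than }T)\le e^{\alpha N-(1-e^{-\alpha})\gamma T}.\tag{11}$$

If $\lambda_+\le\rho\lambda_-$ with $\rho<1$, and $J_\pm$ count the jumps, then $2^{J_+}(1-\rho)^{J_-}$ is a supermartingale. When $\zeta\ge0$ starts at $\zeta_0$, we have $J_-\le\zeta_0+J_+$. So for integer $r$,

$$P(J_+\text{ reaches }r)\le2^{-r}(1-\rho)^{-\zeta_0-r}.\tag{12}$$

We apply these bounds conditionally on $\Gamma$ and the past, never on $G$ or the $W_j$. Each observation is stopped if its rate inequality fails. The event $G$ is used afterwards to check that this did not happen.

**Step 1. Opinions above $L^4$ lose.** Suppose that $k>L^4$ becomes leader, and put $F=\exp(\Gamma_{k-2m}\tau_k)\ge1$. On $G$, each of the blocks $[k-2m,k-m)$ and $[k-m,k)$ has at least $cmF$ holders at that time. Thus $F\le N$, which gives

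$$\tau_k=O(L^{-3}),\qquad(\Gamma_k-\Gamma_{k-2m})\tau_k=o(1),\qquad n_k(\tau_k)\le4LF .$$

Let $r=\lceil4LF\rceil$, which is less than $cmF$. Until the leader has made $r$ conversions, the upper block is not exhausted, the lower block loses nobody, and $n_k\le9LF$. The rates of $n_k$ then satisfy $\lambda_+/\lambda_-=O(L/m)\le1/10$.

By (12), the probability of reaching $r$ conversions is at most $(2\cdot0.9^2)^{-r}\le N^{-3/2}$. Hence w.h.p. no leader $k>L^4$ wins, and none ever faces a runner-up below $k-m$.

**Step 2. Shares of the other opinions.** For $j<k$ put $d_{jk}=L(1-\Gamma_j/\Gamma_k)$. Call $j$ *near* $k$ if $d_{jk}\le H$, and *far* from $k$ otherwise. Define

$$Z_k=\sum_{j\text{ near }k}W_je^{-d_{jk}},\qquad B_k=\frac{W_k}{W_k+Z_k}.$$

In the rest of this step we work on $G$, with $L\le k\le L^4$.

If $k$ becomes leader, then

$$\Gamma_k\tau_k=L+O(h).\tag{13}$$

Indeed, (9) gives $N\le10hL^4e^{\Gamma_k\tau_k}$, which is the lower bound. Since $\Gamma_{k-1}/\Gamma_k=1-O(h/L)$, we get $\Gamma_{k-1}\tau_k\ge L/2$. Then $N\ge Y_{k-1}(\tau_k)\ge\frac12L^{-5}e^{\Gamma_{k-1}\tau_k}$ gives the upper bound.

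Next suppose that $|\Gamma_kt-L|\le2H$. Then $\Gamma_jt=\Gamma_kt-d_{jk}(1+O(H/L))$. For $j$ near $k$, and for $j=k$ with $d_{kk}=0$, it follows that

$$Y_j(t)e^{-\Gamma_kt}=W_je^{-d_{jk}}\big(1+O(H^2/L)\big).$$

The corresponding terms for far $j$ total at most $10hL^4e^{-H/2}\le W_k/L$. Therefore

$$\frac{Y_k(t)}{\sum_{j\le k}Y_j(t)}=B_k+O(H^2/L).\tag{14}$$

Together with (9), (13) and $n_k\le Y_k$, this gives

$$n_k(\tau_k)/N\le B_k+O(H^2/L).\tag{15}$$

Finally, whenever $\Gamma_kt\le L+2h^2$,

$$\sum_{j\text{ far from }k}Y_j(t)\le10hL^4Ne^{2h^2-H}\le N/L.\tag{16}$$

So during the first $h^2/\Gamma_k$ units of time for which $k$ leads, the rates of $n_k$ obey

$$\lambda_+=\Gamma_kn_k,\qquad\Gamma_k\big(N-n_k-2NH/L\big)\le\lambda_-\le\Gamma_k(N-n_k).\tag{17}$$

The upper bound holds for as long as $k$ leads, with or without $G$.

**Step 3. The fate of a leader.** W.h.p. the following statements hold for all $L\le k\le L^4$.

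*(a) If $n_k(\tau_k)\ge(\frac12+2\eta)N$, then $k$ wins.*

Apply (10) to $N-n_k$ with $\alpha=\eta$ and $r=\eta N$. The rate inequality holds while $n_k\ge(\frac12+\eta)N$.

*(b) If $n_k(\tau_k)\le(\frac12-2\eta)N$, then $n_k$ stays below $N/2$ and reaches zero within time $h^2/\Gamma_k$.*

While $n_k\le(\frac12-\eta)N$, (17) gives $\lambda_--e^\eta\lambda_+\ge\eta\Gamma_kN$. Apply (10) with $\alpha=\eta$ and $r=\eta N$, and (11) with $T=h^2/\Gamma_k$. The exponent in (11) is at most $\eta N(1-\eta h^2/2)$, and $\eta h^2\to\infty$.

*(c) If $n_k(\tau_k)\le2\beta N$, then $k$ makes fewer than $\eta N$ conversions as leader.*

By (b), (17) holds for as long as $k$ leads. Before $\lceil\eta N\rceil$ conversions we have $n_k\le3\beta N$, so $\lambda_+\le4\beta\lambda_-$. The bound (12) is then $\exp(-\eta N\ln2+O(\beta^2N))$, and $\beta^2=o(\eta)$.

*(d) Put $\Delta_k=n_k-\sum_{j<k}n_j$. Count conversions from the time $k$ becomes runner-up until it ceases to be so or $\Delta_k<2\eta N$. Those made by opinions below $k$ never exceed those made by $k$ by as much as $\eta N$.*

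The ratio of the two rates is at most $1-2\eta\le e^{-\eta}$, so (10) applies.

Each failure probability above is $O(e^{-\eta^2N})$, which permits the union bound over $k$.

**Step 4. Counting majorities.** Fix $y$ and put $\theta_0=\log_2(L/\ln2)+y$, so that $\theta_0\sim h/\ln 2$. The pairs $(\Gamma_j,W_j)$ form a marked Poisson process. We compute mean numbers of points and pairs by the Mecke formula, using the Laplace functional [11]

$$E\exp\Big(-\sum_jW_j\varphi(\Gamma_j)\Big)=\exp\Big(-\int\frac{\varphi}{1+\varphi}\Big),\qquad\varphi\ge0.\tag{18}$$

For a point inserted at $z=L\theta$, we have $Z=\sum_jW_j\varphi_z(\Gamma_j)$, where

$$\varphi_z(v)=e^{-(z-v)/\theta}\,1_{\{0<z-v\le H\theta\}} .$$

Its own mark is exponential, so (18) gives

$$P(B>b)=Ee^{-bZ/(1-b)}=q^\theta,\qquad q=1-b+be^{-H}.$$

The mean number of points beyond $L\theta$ with $B>b$ is therefore $Lq^\theta/\ln(1/q)$.

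For $\theta=\theta_0$ and $b=\frac12+O(\eta)$, this mean tends to $2^{-y}$, because $\eta\theta_0\to0$. For $\theta=3h$ and $b=\frac12$ it tends to zero. Taking differences of means, we obtain w.h.p.:

**(P1)** No point beyond $L\theta_0$ has $|B-\frac12|\le6\eta$. All points beyond $L\theta_0$ with $B>\frac12$ lie in $I=[L\theta_0,3Lh]$.

Now insert two points, $z=L\theta\in I$ and $z'>z$. Discarding the contribution of the first to the sum $Z$ of the second gives

$$P\big(B(z)>\tfrac12,\ B(z')>\beta\big)\le E\exp\Big(-\sum_jW_j(\varphi_z+\beta\varphi_{z'})(\Gamma_j)\Big).$$

Replacing $z'/L$ by $\theta$ in $\varphi_{z'}$ only decreases that function. Removing both cutoffs at $H\theta$, and integrating over the whole line, then changes the integral in (18) by at most $2\theta e^{-H}=o(1)$. With $u=\beta e^{-(z'-z)/\theta}\le\beta$, the resulting integral is

$$\theta\ln\frac{(2+u)(1+\beta)}{1+u}\ \ge\ \theta\ln(2+\beta).$$

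So the pair probability is at most $2(2+\beta)^{-\theta}$. The mean number of such pairs with $z\in I$ and $z'-z\le8hH$ is

$$O\big(hHL(2+\beta)^{-\theta_0}\big)=O\big(h^4(1+\beta/2)^{-\theta_0}\big)\to0,\tag{19}$$

since $\beta\theta_0$ is of order $h^{1/10}$. If $\Gamma_k\in I$ and $k$ is near $\ell$, then $\Gamma_\ell-\Gamma_k\le4hH$. Hence w.h.p.:

**(P2)** If $\Gamma_k\in I$, $B_k>\frac12$ and $k$ is near $\ell$, then $B_\ell\le\beta$.

We next use the Chen–Stein bound [12, Theorem 1]. Let $\chi_i$ be indicators with means $p_i$, each independent of the family of those outside a neighbourhood $\mathcal N_i\ni i$. Then

$$\Big|P\Big(\sum_i\chi_i=0\Big)-e^{-\sum_i p_i}\Big|\le\sum_i\sum_{j\in\mathcal N_i}p_ip_j+\sum_i\sum_{j\in\mathcal N_i\setminus\{i\}}E\chi_i\chi_j .$$

Cut $I$ into cells of length between $3hH$ and $4hH$. Let $\chi_i$ indicate that cell $i$ contains a point with $B>\frac12$. The value of $B$ at $z\in I$ depends only on the marked process in $[z-3hH,z]$, so we may take $\mathcal N_i=\{i-1,i,i+1\}$.

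By (19), the second error term tends to zero and $\sum_i p_i\to2^{-y}$. The first error term tends to zero because $\max p_i=O(h^4/L)$. Thus

$$P\big(\text{no point of }I\text{ has }B>\tfrac12\big)\to\exp(-2^{-y}).\tag{20}$$

**Step 5. Identifying the winner.** Work on the intersection of all the events shown to hold w.h.p. By (G1), every index with $\Gamma_k\ge L\theta_0$ exceeds $L$.

Suppose first that no point of $I$ has $B>\frac12$. By (P1), every opinion beyond $L\theta_0$ has $B<\frac12-6\eta$. By Step 1, (15) and (b), none of them wins.

Otherwise let $k$ be the largest index with $\Gamma_k\in I$ and $B_k>\frac12$. Then $B_k>\frac12+6\eta$ and $k\le6Lh$. We show that $k$ wins. Let $\sigma$ be the time when it becomes runner-up, and let $\ell$ be the leader at that time.

Step 1 gives $\ell\le L^4$. By (P1) and the choice of $k$, we have $B_\ell<\frac12-6\eta$, so (b) applies to $\ell$. With (13), this yields

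$$|\Gamma_\ell\sigma-L|\le2h^2,\qquad n_\ell(\sigma)<N/2 .$$

More than half the population thus holds opinions $1,\dots,k$ at time $\sigma$. By (16), $k$ must be near $\ell$. Now (P2) gives $B_\ell\le\beta$. By (15) and (c), $\ell$ makes fewer than $\eta N$ conversions as leader, and $n_\ell(\sigma)\le3\beta N$.

Nearness also gives $|\Gamma_k\sigma-L|\le2H$. Since $n_j(\sigma)=Y_j(\sigma)$ for all $j\le k$, (14) yields

$$\Delta_k(\sigma)=\big(2B_k-1+O(H^2/L)\big)\big(N-n_\ell(\sigma)\big)\ge11\eta N .$$

While $k$ is runner-up, each of its conversions raises $\Delta_k$ by one, and every other conversion lowers $\Delta_k$ by one. By (c) and (d), $\Delta_k$ stays above $9\eta N$ until $\ell$ dies out. Opinion $k$ then becomes leader with $(N+\Delta_k)/2$ holders, and wins by (a).

Up to an event of vanishing probability, $\Gamma_{K_N}<L\theta_0$ is therefore the event in (20). This proves (7) with $\Gamma_{K_N}$ in place of $NX_N$, and in particular $\Gamma_{K_N}=O_P(Lh)$.

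Finally, $NX_N=\Gamma_{K_N}(1+O_P(N^{-1/2}))$ by (4), and almost surely $|\Gamma_k-k|\le k^{2/3}$ for all large $k$. Both $NX_N$ and $K_N$ thus differ from $\Gamma_{K_N}$ by $o_P(L)$. ∎

### 6.4 Equilibrium points

*Proof of Proposition 1.* Fix a player $i$, and let the others jointly minimize his chance of winning. Let $v_t$ be his optimal probability of winning within $t$ turns, as a function of the position. These functions increase to a limit $v$ that satisfies the one-step optimality equations.

By always choosing minimizing moves, the coalition makes $v$ a supermartingale and holds $i$ to at most $v$. We show below that aiming at the strongest opponent is always a maximizing move for $i$, so that it makes $v$ a submartingale.

Under that strategy, from any position, $i$ wins or is eliminated within a bounded number of turns with probability bounded below. One of the two therefore happens almost surely, and the strategy guarantees $v$.

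*The firing games.* The coalition does best to aim at $i$, since a hit gives him zero and a miss has the same effect whatever the target. Let $v(O)$ be his value against the set $O$ just after his turn. He must hit somebody in order to win, so $v(O)\le\max_jv(O\setminus\{j\})$ and passing does not help. Consequently

$$v(O)=p(O)\max_{j\in O}v(O\setminus\{j\}),\qquad v(\emptyset)=1 .$$

Here $p(O)=x_i/(x_i+\sum_{j\in O}x_j)$ for random firing. For sequential firing, the computation in (8) gives

$$p(O)=\frac{x_i}{x_i+\prod_{j\in O}(1-x_j)^{-1}-1}.$$

Both functions are symmetric and decreasing in the opponents' marksmanships. By induction so is $v$, and removing the strongest opponent attains the maximum.

*The opinion game.* Give person $p$ the label $u_p=0$ if he holds opinion $i$, and otherwise the marksmanship of his opinion. Let $u^{q\to s}$ be $u$ with coordinate $q$ replaced by $s$. Then $v_0(u)=1_{\{u=0\}}$, and $v_{t+1}(u)$ is the average over $p$ of

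$$\begin{cases}(1-x_i)\,v_t(u)+x_i\max_q v_t(u^{q\to0}),&u_p=0,\\[2pt](1-u_p)\,v_t(u)+u_p\min_q v_t(u^{q\to u_p}),&u_p>0,\end{cases}$$

where $q=p$ means passing. These functions are symmetric. Assume that $v_t$ is nonincreasing, and compare the terms for $u\le u'$.

- If $u_p=u'_p=0$, the term for $u$ is at least that for $u'$ by the hypothesis.
- If $u_p=0<u'_p$, the term for $u$ is at least $v_t(u)$, and the term for $u'$ is at most $v_t(u')$.
- If $0<u_p\le u'_p$, both entries of the convex combination are no larger for $u'$, and the smaller entry has at least as much weight.

So $v_{t+1}$ is nonincreasing, and hence so is $v$. Converting a holder of the largest label is therefore a maximizing move.

*The equilibrium.* Let everybody use the strongest opponent strategy until the first deviation, after which the others play the minimizing moves against the deviator. From the position where he first deviates, he obtains at most $v$. By conforming he obtains at least $v$. No deviation is profitable. ∎

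*Proof of (1).* Suppose that the others follow the strongest opponent strategy unconditionally. Consider the player with marksmanship $b$ in the initial position, and put $R=\prod_{j=1}^{N-3}b/(b+S_j)$.

If he hits the leader, he goes on to win with probability $Rb/(b+c+S)$. If he hits the third strongest player, he wins with probability $R(b+S)/(a+b+S)$. Equilibrium requires the first to be at least the second, which rearranges to (1). ∎

## References

1. D. M. Kilgour and S. J. Brams, The truel, *Math. Mag.* **70** (1997) 315–326.
2. D. M. Kilgour, The sequential truel, *Int. J. Game Theory* **4** (1975) 151–174.
3. R. Toral and P. Amengual, Distribution of winners in truel games, *AIP Conf. Proc.* **779** (2005) 128–141; arXiv:cond-mat/0505388.
4. P. Amengual and R. Toral, Truels, or survival of the weakest, *Comput. Sci. Eng.* **8** (2006) 88–95; arXiv:math/0606181.
5. P. Zeephongsekul, Nash equilibrium points of stochastic N-uels, in *Recent Developments in Mathematical Programming* (1991).
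6. S. Mastrakoulis and Ath. Kehagias, Static Nuel games with terminal payoff, arXiv:2409.01681.
7. F. Thuijsman and T. E. S. Raghavan, Perfect information stochastic games and related classes, *Int. J. Game Theory* **26** (1997) 403–408.
8. K. B. Athreya and S. Karlin, Embedding of urn schemes into continuous time Markov branching processes and related limit theorems, *Ann. Math. Statist.* **39** (1968) 1801–1817.
9. D. Williams, *Probability with Martingales*, Cambridge University Press (1991).
10. S. Tavaré, The birth process with immigration, and the genealogical structure of large populations, *J. Math. Biol.* **25** (1987) 161–168.
11. G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press (2017).
12. R. Arratia, L. Goldstein and L. Gordon, Two moments suffice for Poisson approximations: the Chen–Stein method, *Ann. Probab.* **17** (1989) 9–25.
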